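# Circle-invariant traces from a terminal object

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala and Francis constructed a circle-invariant trace $\mathrm{HH}(\mathrm{End}(V))\to\mathbf 1$ for a dualizable object $V$ of any symmetric monoidal $(\infty,1)$-category. They did so by computing the factorization homology of the walking adjunction over the circle. We show that the computation is unnecessary. The trace, the cotrace and their compatibility all follow from one short lemma on terminal objects, which also proves the Toën–Vezzosi conjecture. Independently, we give a short proof of the computation itself, by reducing it to the colimit of a representable presheaf.

## 1. Results

"Category" means $(\infty,1)$-category, and "unique" means unique up to contractible choice. We write $\mathbb T=B\mathbb Z$ for the circle group and $\mathrm{HH}=\int_{S^1}$ for Hochschild homology.

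Let $X$ be a symmetric monoidal category, and give its unit $\mathbf 1$ the trivial $\mathbb T$-action. Let $V\in X$ be dualizable, with duality maps
$$\eta:\mathbf 1\to V^\vee\otimes V,\qquad \epsilon:V\otimes V^\vee\to\mathbf 1 .$$
The monad and comonad of this duality are the endomorphism algebra $A=V^\vee\otimes V$ and the endomorphism coalgebra $C=V\otimes V^\vee$. Let $\sigma:V^\vee\otimes V\simeq V\otimes V^\vee$ be the symmetry.

**Theorem A** ([AF, Theorem 2.6]).

1. *If $X$ has geometric realizations, there is a canonical $\mathbb T$-equivariant map $\mathrm{trace}:\mathrm{HH}(A)\to\mathbf 1$. Its restriction to $A$ is $\epsilon\sigma$.*
2. *If $X$ has totalizations, there is a canonical $\mathbb T$-equivariant map $\mathrm{cotrace}:\mathbf 1\to\mathrm{cHH}(C)$ to coHochschild homology. Its projection to $C$ is $\sigma\eta$.*
3. *If $X$ has both, the composites*
$$\mathbf 1\xrightarrow{\rm unit}\mathrm{HH}(A)\xrightarrow{\rm trace}\mathbf 1,\qquad \mathbf 1\xrightarrow{\rm cotrace}\mathrm{cHH}(C)\xrightarrow{\rm counit}\mathbf 1$$
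*are canonically equivalent as $\mathbb T$-equivariant maps. Their underlying map is $\epsilon\sigma\eta$.*

The tensor product is not assumed to preserve any limits or colimits.

**Theorem B.** *Suppose every object of $X$ is dualizable, and let $\mathrm{HH}(X)$ be the Hochschild homology space of its underlying category. There is a $\mathbb T$-invariant map $\mathrm{HH}(X)\to\mathrm{End}_X(\mathbf 1)$, natural in $X$, which sends $f:V\to V$ to $\epsilon\sigma(V^\vee\otimes f)\eta$.*

Restrict this map to the free loop space $\mathrm{Map}(S^1,X^\simeq)=\mathrm{HH}(X^\simeq)$. The result is the natural invariant trace conjectured by Toën and Vezzosi [TV1, Conjecture 5.1], which is [AF, Corollary 2.9].

Let $\mathrm{Adj}$ be the walking adjunction, with objects $-$ and $+$. Let $\mathrm{Adj}_\pm=B\,\mathrm{End}(\pm)$ be its full sub-2-categories on one object. Let $\Lambda_\infty$ be the paracyclic category.

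**Theorem C** ([AF, Theorem 1.1]). *There is a canonical $\mathbb T$-equivariant equivalence of cospans*
$$\bigl(\mathrm{HH}(\mathrm{Adj}_-)\to \mathrm{HH}(\mathrm{Adj})\leftarrow \mathrm{HH}(\mathrm{Adj}_+)\bigr)\simeq\bigl(\Lambda_\infty^{\triangleleft}\to\Lambda_\infty^{\triangleleft\triangleright}\leftarrow(\Lambda_\infty^{\rm op})^{\triangleright}\bigr).$$
*The last arrow uses the self-duality of $\Lambda_\infty$ that exchanges points and gaps.*

### Previous proofs

Toën and Vezzosi [TV2] deduced their conjecture from the one-dimensional cobordism hypothesis [Lu, Ha]. That is also the source of circle invariance in [HSS] and, recently, in [Ra].

Ayala and Francis [AF] avoid the cobordism hypothesis by deducing Theorem A from Theorem C. They compute the outer terms of Theorem C using configuration spaces and $\otimes$-excision. For the middle term they decompose a lax colimit as a pushout, construct four adjunctions, analyze their coCartesian morphisms, and identify the resulting localizations. Hess and Rasekh [HR] identify the bicategorical Hochschild homology of $\mathrm{Adj}$. This is an ordinary category by definition, so it does not control the higher coherences needed here.

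### What is new

The contribution is the proofs.

* **Theorem A needs no computation of $\mathrm{HH}(\mathrm{Adj})$ or $\mathrm{HH}(\mathrm{Adj}_\pm)$.** It is enough that $\mathrm{HH}(\mathrm{Adj})$ has an initial and a terminal object. Lemma 1 proves this by an extra degeneracy, and replaces all the steps of [AF] listed above.
* **The same lemma proves Theorem B**, for all endomorphisms rather than only automorphisms. This is the form announced in the introduction of [AF].
* **The three equivalences of Theorem C come from a single fibre computation** (§5). It uses no manifolds or excision, and no localization has to be computed.

The idea of mapping $\mathrm{HH}(\mathrm{Adj})$ to $X$ is from [AF], as is the decomposition into two cones at the end of §5. Lemma 1 adapts the Dennis–Waldhausen argument for Morita invariance (see [BM]), with cofinal functors in place of equivalences. The threads of §5 were suggested by the graphical calculus of [RV].

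## 2. Definitions and standard facts

We enlarge the universe so that $X$ is small.

### 2.1. Cofinal functors

Cofinal functors are those left orthogonal to right fibrations [HTT, §4.1.1]. Hence *they are closed under colimits in the arrow category of $\mathrm{Cat}$*. If $Y$ has a terminal object $t$, then *$g:Y\to Y'$ is cofinal if and only if $g(t)$ is terminal* [HTT, 4.1.1.3].

### 2.2. Circle actions

An object of $\Lambda_\infty$ is a nonempty linear order $I$ with finite intervals, together with an automorphism $\tau$ such that $\tau i>i$ for all $i$. Morphisms are the monotone maps that are *periodic*, meaning that they commute with $\tau$. The natural automorphism $\tau$ of the identity functor defines a $\mathbb T$-action. The induced action on $\Lambda_\infty^{\rm op}$ is given by $\tau^{-1}$.

The functor $\Delta^{\rm op}\to\Lambda_\infty^{\rm op}$ sending $[n]$ to the lexicographic product $\mathbb Z\times[n]$ is cofinal [NS, Theorem B.3]. So $\Lambda_\infty$ is weakly contractible, and colimits over $\Lambda_\infty^{\rm op}$ are geometric realizations.

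Let $J$ be a category with $\mathbb T$-action. A functor $G:J\to Y$ is *invariant* if it is equivariant for the trivial action on $Y$. Its colimit then has a $\mathbb T$-action, given by left Kan extension along $J_{h\mathbb T}\to B\mathbb T$. This construction is functorial in $G$. If $J$ is weakly contractible, it takes a constant functor to its value. The same holds for limits.

For $Y=\mathrm{Cat}$, the canonical functor $\mathrm{Un}(G)\to\operatorname{colim}G$ from the Grothendieck construction [HTT, 3.3.4.3] is equivariant, by naturality.

### 2.3. Hochschild homology of 2-categories

A *2-category* will mean a Segal object $\mathcal E:\Delta^{\rm op}\to\mathrm{Cat}$ for which $\mathcal E_0$ is a space. Examples are the Rezk nerve of a category and the delooping $BM$ of a monoidal category. **We compose 1-morphisms of 2-categories from left to right.**

For $I\in\Lambda_\infty$, the quotient $I/\tau$ of the poset $I$ is the free category on a directed cycle. The cyclic nerve is the invariant functor $I\mapsto N_I\mathcal E$ below, and Hochschild homology is its colimit:
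$$N_I\mathcal E=\lim_{[k]\to I/\tau}\mathcal E_k,\qquad \mathrm{HH}(\mathcal E)=\operatorname*{colim}_{I\in\Lambda_\infty^{\rm op}}N_I\mathcal E .$$
In simplicial degree $n$, the category $N_n\mathcal E$ lies over $\mathcal E_0^{n+1}$, with fibres
$$\mathcal E(a_0,a_1)\times\cdots\times\mathcal E(a_{n-1},a_n)\times\mathcal E(a_n,a_0).$$
Faces compose at a vertex, and degeneracies insert identities.

Write $[x]\in\mathrm{HH}(\mathcal E)$ for the image of an endomorphism $x$. The two faces of $(x,y)\in N_1\mathcal E$ give an equivalence $[xy]\simeq[yx]$. Since $\mathrm{HH}(*)=*$, each object $o:*\to\mathcal E$ makes $[\mathrm{id}_o]$ a homotopy fixed point.

### 2.4. Hochschild homology of algebras

Let $\mathrm{Ass}$ be the category of finite sets and maps with linearly ordered fibres. A monoidal category $M$ gives a functor $\mathrm{Ass}\to\mathrm{Cat}$, $S\mapsto M^S$. An algebra $a$ in $M$ gives a section $S\mapsto(a)_{s\in S}$ of its Grothendieck construction.

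The edges of the cycle $I/\tau$ define an invariant functor $E:\Lambda_\infty^{\rm op}\to\mathrm{Ass}$, and $N_I(BM)\simeq M^{E(I)}$ as invariant functors. This usual identification is immediate for discrete monoids. It extends to monoids in spaces by sifted colimits, and to monoidal categories by applying $\mathrm{Map}(Y,-)$.

Pulling back the section along $E$ gives an equivariant functor
$$\beta(a):\Lambda_\infty^{\rm op}\to\mathrm{Un}(N(BM))\to\mathrm{HH}(BM),$$
natural in monoidal functors and in algebra maps.

Since $X$ is symmetric monoidal, $S\mapsto X^S$ is functorial for maps of finite sets without orderings. The maps $S\to *$ therefore give an invariant functor
$$\mu:\mathrm{HH}(BX)\to X,$$
natural in $X$. It takes $[x\otimes y]\simeq[y\otimes x]$ to the symmetry.

The composite $\mu\beta(A)$ is by definition the cyclic bar construction $I\mapsto A^{\otimes E(I)}$, as in [NS, §III.2]. Its colimit is $\mathrm{HH}(A)$. The unit is the map $\mathbf 1=\mathrm{HH}(\mathbf 1)\to\mathrm{HH}(A)$.

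Passing to opposite categories, a coalgebra $a$ in $M$ gives $\gamma(a):\Lambda_\infty\to\mathrm{HH}(BM)$. Then $\mathrm{cHH}(C)=\lim\mu\gamma(C)$, with its counit to $\mathbf 1$.

These are the standard combinatorial models of the integrals in [AF]. The category of subdivisions of the framed circle, with its rotation action, is $\Lambda_\infty^{\rm op}$; see [AFMR, AMR], and also [HA, §5.5.3] for algebras. This dictionary involves neither duals nor adjunctions, and no proof below uses it.

### 2.5. The walking adjunction

We use the description of Schanuel and Street [SS]. For $s,t\in\{-,+\}$, the objects of $\mathrm{Adj}(s,t)$ are the finite ordinals, required to be nonempty if $s$ or $t$ is $+$. Morphisms are monotone maps that preserve the least element if $s=+$ and the greatest element if $t=+$. Composition through $-$ is ordinal sum. Composition through $+$ is ordinal sum with the two adjacent endpoints identified.

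Let $\ell:-\to+$ and $r:+\to-$ be the singletons. Then $\mathrm{id}_-$ is empty, $\mathrm{id}_+$ and $\ell r$ are singletons, and $r\ell$ has two elements. This gives the following table.

| | $\mathrm{Adj}(-,-)$ | $\mathrm{Adj}(-,+)$ | $\mathrm{Adj}(+,-)$ | $\mathrm{Adj}(+,+)$ |
|---|---|---|---|---|
| terminal object | $\ell r$ | $\ell$ | $r$ | $\mathrm{id}_+$ |
| initial object | $\mathrm{id}_-$ | $\ell$ | $r$ | $r\ell$ |

In particular, $\ell r$ is uniquely an algebra and $r\ell$ is uniquely a coalgebra.

Riehl and Verity [RV, §§4.3–4.4] prove that a left adjoint in an $(\infty,2)$-category extends uniquely to a functor from $\mathrm{Adj}$. So $V$ determines
$$F:\mathrm{Adj}\to BX,\qquad \ell\mapsto V^\vee,\quad r\mapsto V.$$
It sends $\mathrm{id}_-\to\ell r$ to $\eta$, and $r\ell\to\mathrm{id}_+$ to $\epsilon$. As in [AF], this defines the algebra $A=F(\ell r)$ and the coalgebra $C=F(r\ell)$.

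## 3. Proof of Theorem A

**Lemma 1.** *Let $\mathcal E$ be a 2-category in which every $\mathcal E(a,b)$ has a terminal object $t_{ab}$. Suppose that an object $o$ satisfies*
$$t_{oo}\simeq\mathrm{id}_o,\qquad t_{ao}\,t_{ob}\simeq t_{ab}\quad\text{for all }a,b.$$
*Then $[\mathrm{id}_o]$ is terminal in $\mathrm{HH}(\mathcal E)$. The same statement holds with "initial" throughout.*

*Proof.* The décalage $[n]\mapsto N_{[0]\star[n]}\mathcal E$ is a split simplicial object with colimit $N_0\mathcal E$. All its structure maps, including the extra degeneracy, preserve the added vertex. Take the fibre over $o\in\mathcal E_0$ at that vertex. This gives a split simplicial category $D_\bullet$, whose colimit is $\mathcal E(o,o)$ [HTT, 6.1.3.16].

Composing at the added vertex is a simplicial map $D_\bullet\to N_\bullet\mathcal E$. Over $(a_0,\dots,a_n)\in\mathcal E_0^{n+1}$, it is the product of the identity of $\prod_{i<n}\mathcal E(a_i,a_{i+1})$ with the composition functor
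$$\mathcal E(a_n,o)\times\mathcal E(o,a_0)\to\mathcal E(a_n,a_0).$$
This product preserves terminal objects, so it is cofinal.

A category over a space is the colimit of its fibres, so $D_n\to N_n\mathcal E$ is cofinal. Taking the colimit over $n$ shows that $\mathcal E(o,o)\to\mathrm{HH}(\mathcal E)$ is cofinal. The image of the terminal object $\mathrm{id}_o$ is therefore terminal. That image is $[\mathrm{id}_o]$, as one sees from $(\mathrm{id}_o,\mathrm{id}_o)\in D_0$.

For initial objects, replace each $\mathcal E_n$ by its opposite. ∎

*Proof of Theorem A.* Put
$$H=\mathrm{HH}(\mathrm{Adj}),\qquad Z=\mu\circ\mathrm{HH}(F):H\to X,\qquad \bot=[\mathrm{id}_-],\qquad\top=[\mathrm{id}_+].$$
The functor $Z$ is invariant. It sends both fixed points $\bot$ and $\top$ to $\mathbf 1$ with the trivial action, because both composites $*\to\mathrm{Adj}\to BX$ are induced by the symmetric monoidal functor $*\to X$.

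By the table in §2.5, Lemma 1 applies with $o=+$, and its initial version applies with $o=-$. Thus **$\top$ is terminal and $\bot$ is initial in $H$.** For any category $J$ with $\mathbb T$-action, the constant functors $\top$ and $\bot$ are then terminal and initial in $\mathrm{Fun}(J,H)^{h\mathbb T}$. Indeed, the relevant mapping spaces are homotopy fixed points of contractible spaces.

Let $\beta:\Lambda_\infty^{\rm op}\to H$ and $\gamma:\Lambda_\infty\to H$ be the composites of $\beta(\ell r)$ and $\gamma(r\ell)$ with the functors $\mathrm{HH}(\mathrm{Adj}_\mp)\to H$. By naturality, $Z\beta=\mu\beta(A)$ and $Z\gamma=\mu\gamma(C)$. There are unique equivariant transformations
$$\bot\to\beta\to\top,\qquad\bot\to\gamma\to\top. \tag{1}$$
Apply $Z$, and take the colimit of the first and the limit of the second. Under the respective hypotheses on $X$, this gives equivariant maps
$$\mathbf 1\to\mathrm{HH}(A)\xrightarrow{\rm trace}\mathbf 1,\qquad \mathbf 1\xrightarrow{\rm cotrace}\mathrm{cHH}(C)\to\mathbf 1. \tag{2}$$
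These define the trace and the cotrace.

The algebra map $\mathrm{id}_-\to\ell r$ induces an equivariant transformation $\bot\to\beta$, which must be the one in (1). So the first unlabelled map in (2) is the unit. Dually, the other is the counit.

Let $u:\bot\to\top$ be the unique morphism in $H^{h\mathbb T}$. By uniqueness, both composites in (1) are the constant transformation at $u$. Hence both composites in (2) are $Z(u)$, as equivariant maps.

Finally, forget the action and consider the morphisms
$$\bot\to[\ell r]\simeq[r\ell]\to\top$$
given by the unit and counit of $\mathrm{Adj}$. The functor $Z$ sends them to $\eta$, $\sigma$ and $\epsilon$. By uniqueness, they compose to $u$, and they also give the components of (1) in simplicial degree $0$. This proves the three formulas $\epsilon\sigma$, $\sigma\eta$ and $\epsilon\sigma\eta$. ∎

## 4. Proof of Theorem B

Let $\mathcal S\to BX$ be the oplax slice under the object of $BX$. To be precise, form the slice in the Rezk completion and pull it back to $BX$. This construction is natural in $X$ and has the following standard description. See [AGH, §2.4] for the slice and its fibres, and [BB, §2.1] for the formula of Abellán and Martini for its mapping categories.

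* The objects of $\mathcal S$ are those of $X$.
* $\mathcal S(V,W)$ is the comma category of pairs $(x\in X,\ \phi:V\otimes x\to W)$.
* Composition is $(x,\phi)(y,\psi)=(x\otimes y,\ \psi\circ(\phi\otimes y))$.
* The projection to $BX$ remembers $x$. Its fibre over $*\to BX$ is the category $X$.

The functor $V\otimes-$ is left adjoint to $V^\vee\otimes-$. So $\mathcal S(V,W)$ has the terminal object
$$t_{VW}=(V^\vee\otimes W,\ \epsilon\otimes W).$$
We have $t_{\mathbf 1\mathbf 1}\simeq\mathrm{id}_{\mathbf 1}$, and the composition formula gives $t_{V\mathbf 1}t_{\mathbf 1W}\simeq t_{VW}$. By Lemma 1, the fixed point $\top=[\mathrm{id}_{\mathbf 1}]$ is terminal in $\mathrm{HH}(\mathcal S)$.

As before, the invariant functor $\mathrm{HH}(\mathcal S)\to\mathrm{HH}(BX)\to X$ sends $\top$ to $\mathbf 1$ with the trivial action. We obtain equivariant functors over $X$, natural in $X$:
$$\mathrm{HH}(X)\to\mathrm{HH}(\mathcal S)\xleftarrow{\ \simeq\ }\mathrm{HH}(\mathcal S)_{/\top}\to X_{/\mathbf 1}.$$
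Since $X\to\mathcal S\to BX$ factors through $*$, the functor $\mathrm{HH}(X)\to X$ is naturally and equivariantly constant at $\mathbf 1$. The displayed composite therefore lifts to the fibre $\mathrm{End}_X(\mathbf 1)$ of $X_{/\mathbf 1}\to X$. This is the required natural invariant map.

For $f:V\to V$, the unique morphism from $[(\mathbf 1,f)]$ to $\top$ factors as
$$[(\mathbf 1,f)]\to[t_{V\mathbf 1}t_{\mathbf 1V}]\simeq[t_{\mathbf 1V}t_{V\mathbf 1}]\to[\mathrm{id}_{\mathbf 1}].$$
The outer arrows are the unique 2-morphisms to terminal objects, so this factorization is natural in $(X,V,f)$. The three arrows map in $X$ to $(V^\vee\otimes f)\eta$, to $\sigma$, and to $\epsilon$. ∎

## 5. Proof of Theorem C

This section is independent of §§3–4. We describe the cyclic nerve of $\mathrm{Adj}$ in terms of cyclic words with chosen cuts, and then take the colimit over the choices of cuts.

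### Step 1. Words

A *word* is a nonempty linear order $x$ with finite intervals, whose elements are labelled alternately by $-$ and $+$. Write $x^-$ and $x^+$ for the two parts. A morphism $f:x\to y$ is a pair of monotone maps $f^+:x^+\to y^+$ and $f^-:y^-\to x^-$ such that
$$a<f^-(b)\iff f^+(a)<b\qquad(a\in x^+,\ b\in y^-). \tag{3}$$

An element of $x^-$ is determined by the initial segment of $x^+$ below it. The segments that arise are the nonempty proper ones, the empty one if $x$ begins with $-$, and the full one if $x$ ends with $-$. So $f^+$ determines $f^-$. A monotone map $g:x^+\to y^+$ comes from a morphism exactly when all the segments $\{a:g(a)<b\}$ arise in this way. We use this in two cases.

*Finite words.* Suppose $x$ and $y$ are finite, begin with the sign $s$, and end with the sign $t$. The condition says that $g$ preserves the least element if $s=+$ and the greatest if $t=+$. So $x\mapsto x^+$ identifies the category of these words with $\mathrm{Adj}(s,t)$. Composition becomes concatenation with the adjacent endpoints identified. Finite words have no nontrivial automorphisms, and we identify isomorphic ones.

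*Cyclic words.* A *cyclic word* is a word with a sign-preserving order automorphism $\tau$, such that either the word is a singleton or $\tau a>a$ for all $a$. Let $P$ be the ordinary category of cyclic words and periodic morphisms. The singleton $\{-\}$ is initial and receives no morphism from any other object. Dually, $\{+\}$ is terminal and maps to no other object.

Let $P_0\subset P$ consist of the infinite cyclic words. A periodic monotone map $g$ between their positive parts is unbounded in both directions, so its segments are nonempty and proper. Hence $x\mapsto x^+$ is an equivalence $P_0\simeq\Lambda_\infty$. Symmetrically, $x\mapsto x^-$ is an equivalence $P_0\simeq\Lambda_\infty^{\rm op}$, and $x^-$ is the set of gaps of $x^+$.

Let $P_\pm$ be the full subcategory on $P_0$ and $\{\pm\}$. The right side of Theorem C is then the cospan
$$P_-\subset P\supset P_+ .$$
Its $\mathbb T$-action is given by the natural automorphism $\theta$ with $\theta^+=\tau$ and $\theta^-=\tau^{-1}$.

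### Step 2. Cutting

A *thread* of a chain of words $x_0\to\cdots\to x_p$ is a tuple of elements $c_k\in x_k$, all of one sign, that correspond under the maps $f^+$ or $f^-$. Positive threads are in bijection with $x_0^+$, and negative threads with $x_p^-$.

The coordinatewise order on threads is linear. Threads of the same sign are comparable by monotonicity, and threads of opposite signs are comparable by (3). For a morphism in $\mathrm{Adj}(s,t)$, the first elements form a thread, and so do the last elements. This holds by definition for positive endpoints and by (3) for negative ones.

For $I\in\Lambda_\infty$, let $P_I$ be the category of pairs $(x,c)$, where $x\in P$ and $c:I\to x$ is monotone and periodic. A morphism $(x,c)\to(y,d)$ is a morphism $x\to y$ for which every $(c(i),d(i))$ is a thread. Precomposition makes $P_I$ contravariant in $I$.

**Lemma 2.** *Cutting $x$ into the finite words $[c(i),c(j)]$, for $i\le j$, is an equivalence $P_I\to N_I\mathrm{Adj}$, natural in $I$.*

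*Proof.* Consider a morphism $(x,c)\to(y,d)$. The thread through a positive element of $[c(i),c(j)]$ lies between the threads marked by $i$ and $j$. So does the thread through a negative element of $[d(i),d(j)]$. Hence the morphism restricts to these intervals. Cutting is thus a functor, and it commutes with precomposition in $I$.

The inverse is concatenation. A periodic family of composable finite words, indexed by the consecutive pairs of $I$, concatenates to a pair $(x,c)$. Here $x$ is a singleton exactly when all the pieces are identities. Morphisms of the pieces glue uniquely to periodic monotone maps $f^\pm$, because their endpoints form threads.

It remains to check (3). It holds by assumption if $a$ and $b$ lie in corresponding pieces. Both sides are true if $a$ lies in an earlier piece, and both are false if it lies in a later one. ∎

### Step 3. Forgetting the cuts

Let $\Sigma$ be a nonempty set of signs, and let $\mathrm{Adj}_\Sigma$ be the full sub-2-category on $\Sigma$. Lemma 2 identifies $N_I\mathrm{Adj}_\Sigma$ with the full subcategory $P_I^\Sigma\subset P_I$ where every $c(i)$ has its sign in $\Sigma$. Forgetting $c$ is a cocone, so it gives functors $\mathrm{HH}(\mathrm{Adj}_\Sigma)\to P$, compatible as $\Sigma$ varies.

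Write $\nu_pY=\mathrm{Map}([p],Y)$ for the Rezk nerve. Fix a chain $x_0\to\cdots\to x_p$ in $P$. Let $Q$ be the linear order of its threads with sign in $\Sigma$, with $\tau$ acting coordinatewise. A lift of the chain to $P_I^\Sigma$ is precisely a periodic monotone map $I\to Q$. Colimits of spaces commute with taking fibres, so the fibre of
$$\operatorname*{colim}_{I}\nu_pP_I^\Sigma\longrightarrow\nu_pP \tag{4}$$
over this chain is
$$\operatorname*{colim}_{I\in\Lambda_\infty^{\rm op}}\mathrm{Hom}(I,Q).$$
This space is empty if $Q$ is empty. Otherwise it is contractible:

* If some $x_k$ is infinite, then $Q$ is an object of $\Lambda_\infty$, and the colimit of a representable presheaf is a point.
* If every $x_k$ is a singleton, then so is $Q$, and the colimit is $|\Lambda_\infty^{\rm op}|\simeq *$.

Thus (4) is the inclusion of the chains that have a thread with sign in $\Sigma$. A chain has a negative thread exactly when $x_p\ne\{+\}$, that is, when it lies in $P_-$. Likewise it has a positive thread exactly when it lies in $P_+$. For the three choices of $\Sigma$, the simplicial space $\operatorname{colim}_I\nu P_I^\Sigma$ is therefore
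$$\nu P_-,\qquad \nu P_+,\qquad \nu P_-\sqcup_{\nu P_0}\nu P_+ .$$
The functor $\nu$ from categories to simplicial spaces is fully faithful and has a left adjoint [Re, JT]. Applying this left adjoint gives compatible equivalences over $P$:
$$\mathrm{HH}(\mathrm{Adj}_\pm)\simeq P_\pm,\qquad\mathrm{HH}(\mathrm{Adj})\simeq P_0^\triangleleft\sqcup_{P_0}P_0^\triangleright .$$

Since $P_0$ is weakly contractible, $P_0\subset P_0^\triangleleft$ is cofinal [HTT, 4.1.3.1], hence right anodyne [HTT, 4.1.1.3]. The pushout-join of a right anodyne map with $\emptyset\subset\Delta^0$ is inner anodyne [HTT, 2.1.2.3]. Here that pushout-join is
$$P_0^\triangleleft\sqcup_{P_0}P_0^\triangleright\to P_0^{\triangleleft\triangleright}=P.$$
So $\mathrm{HH}(\mathrm{Adj})\to P$ is an equivalence.

### Step 4. The circle action

A $\mathbb T$-action on an ordinary category is the same as a natural automorphism of its identity functor. This is because $B\mathbb T=K(\mathbb Z,2)$ and the space of self-equivalences is a 1-type. So it suffices to show that the action transported to $P$ has generator $\theta$.

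On $\mathrm{Un}(N\mathrm{Adj})$, the generator is the arrow over $\tau^{-1}$ whose fibre component is the identity. Under Lemma 2, this is the coCartesian arrow $(x,c)\to(x,c\tau^{-1})$ followed by
$$\theta_x:(x,c\tau^{-1})\to(x,c),$$
since this last morphism cuts into identities. Forgetting the cuts leaves $\theta_x$. Every $x\in P$ admits cuts, so the generator is $\theta$.

The equivalence $\mathrm{HH}(\mathrm{Adj})\simeq P$ is therefore equivariant. The legs of both cospans are fully faithful and equivariant, so the equivalence of cospans is equivariant too. ∎

Under this equivalence, the diagrams $\beta$ and $\gamma$ of §3 become the inclusion $P_0\subset P$, parametrized by $x^-$ and by $x^+$ respectively. So the trace and cotrace of §3 are those of [AF].
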